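# Harish-Chandra Modules over the BMS$_4$ Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible weight modules with finite dimensional weight spaces over the centrally extended BMS$_4$ algebra, the semidirect product of two Virasoro algebras with the abelian algebra of supertranslations. Either the supertranslations act by zero and the module is a tensor product of two Virasoro modules, or the module is of highest weight type for a half-plane whose slope is a ratio of odd integers. Modules of the second kind depend on a two-sided sequence of complex numbers, which need not satisfy any recurrence. We determine their isomorphism classes and all their characters, and we show that none of them is unitary.

## 1. Introduction

The BMS$_4$ algebra with superrotations was introduced by Barnich and Troessaert [1] as the symmetry algebra of asymptotically flat four-dimensional spacetimes. Its only central extensions are the two Virasoro extensions [2]. We denote the extended algebra by $\mathfrak B$. It has a basis
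$$L_n,\ \bar L_n\ \ (n\in\mathbb Z),\qquad T_{r,s}\ \ (r,s\in\mathbb Z+\tfrac12),\qquad c,\ \bar c .$$
The elements $L_n,c$ and the elements $\bar L_n,\bar c$ span two commuting copies $\mathrm{Vir}$, $\overline{\mathrm{Vir}}$ of the Virasoro algebra, $c$ and $\bar c$ are central, and
$$
\begin{gathered}
[L_m,L_n]=(n-m)L_{m+n}+\tfrac{m^3-m}{12}\,\delta_{m,-n}\,c,\qquad [T_{r,s},T_{r',s'}]=0,\\
[L_m,T_{r,s}]=(r-\tfrac m2)T_{r+m,s},\qquad [\bar L_m,T_{r,s}]=(s-\tfrac m2)T_{r,s+m}.
\end{gathered}\tag{1.1}
$$
(In the physics literature $L_n,\bar L_n$ have the opposite sign.) Thus $\mathfrak B=\mathfrak g\ltimes\mathfrak t$, where $\mathfrak g=\mathrm{Vir}\oplus\overline{\mathrm{Vir}}$ and $\mathfrak t$ is spanned by the *supertranslations* $T_{r,s}$. The operators $\operatorname{ad}L_0,\operatorname{ad}\bar L_0$ grade $\mathfrak B$ by the lattice $\Gamma=\mathbb Z^2\cup(\mathbb Z+\frac12)^2$.

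By a *weight module* we mean a module $V=\bigoplus_{\mu\in\mathbb C^2}V_\mu$ such that $(L_0,\bar L_0)$ acts on $V_\mu$ by $\mu=(\mu_1,\mu_2)$ and $c,\bar c$ act by scalars, denoted by the same letters. It is *quasi-finite* if every $\dim V_\mu$ is finite, and *uniformly bounded* if these dimensions are bounded. A *Harish-Chandra module* is an irreducible quasi-finite weight module.

Mathieu [12] proved that the Harish-Chandra modules over $\mathrm{Vir}$ are the irreducible highest weight, lowest weight and intermediate series modules. Classifications are also known for the algebra $W(2,2)$, a version of the BMS$_3$ algebra [9], for the higher rank Virasoro algebras [10, 16], and for vector fields on a torus [4].

The representation theory of $\mathfrak B$ was proposed as a problem already in [1]. McCarthy's work [13] concerns the BMS group without superrotations. For the algebra with superrotations, Ruzziconi and West [14] constructed irreducible representations, and characters of certain highest weight modules were computed in [17]. As far as we know, the following basic question has remained open.

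*Which Harish-Chandra modules does $\mathfrak B$ have, and can the supertranslations act nontrivially on them?*

The treatment of higher rank Virasoro algebras in [16] uses a Virasoro subalgebra along every rational line of the grading lattice. In $\mathfrak B$ such subalgebras occur only along the two axes, and every other line through the origin carries only supertranslations.

We now describe the modules in the answer. Let $p,q$ be coprime odd integers, and put
$$\operatorname{ht}\mu=p\mu_1+q\mu_2,\qquad \delta=(\tfrac q2,-\tfrac p2).$$
The *height* $\operatorname{ht}$ takes integer values on $\Gamma$ and has kernel $\mathbb Z\delta$ there. We use the subscripts $-,0,+$ for the parts of negative, zero and positive height. Then $\mathfrak B_0$ is spanned by $L_0,\bar L_0,c,\bar c$ and the $T_{k\delta}$ with $k$ odd.

Let $\psi=(\psi_k)_{k\text{ odd}}$ be a sequence of complex numbers that is nonzero for at least one positive and one negative index, and let $d=\gcd\{k\mid\psi_k\ne0\}$. Fix $\lambda\in\mathbb C^2$ and $c,\bar c\in\mathbb C$. Define an irreducible $\mathfrak B_0$-module by
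$$X(\lambda,\psi)=\mathbb C[t^{d},t^{-d}],\qquad t^n\text{ has weight }\lambda+n\delta,\qquad T_{k\delta}\,t^n=\psi_k t^{n+k}.\tag{1.2}$$
Let $\mathfrak B_+$ act on it by zero. We write $V^{p,q}(\lambda,\psi)$ for the unique irreducible quotient of $\operatorname{Ind}_{\mathfrak B_0+\mathfrak B_+}^{\mathfrak B}X(\lambda,\psi)$.

**Theorem 1.1.** *The Harish-Chandra modules over $\mathfrak B$ are exactly the following:*

1. *the modules $W\otimes\overline W$ with $\mathfrak t$ acting by zero, where $W,\overline W$ are Harish-Chandra modules over $\mathrm{Vir},\overline{\mathrm{Vir}}$;*
2. *the modules $V^{p,q}(\lambda,\psi)$.*

*Moreover, $V^{p,q}(\lambda,\psi)\cong V^{p',q'}(\lambda',\psi')$ if and only if the central charges agree, $(p,q)=(p',q')$, $\lambda'-\lambda\in\mathbb Zd\delta$, and there is $\xi\in\mathbb C^\times$ with $\psi'_k=\xi^k\psi_k$ for all $k$.*

In the constructions of [3, 5], quasi-finiteness is derived from an exp-polynomial condition on the inducing module. No such condition is needed here.

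To state the character formula, call $\psi$ *exceptional* if for some integer $j\ge1$ and some $\rho\in\mathbb C^\times$,
$$(k-3j)\psi_k=\rho\,(k+j)\psi_{k-2j}\qquad\text{for all odd }k.\tag{1.3}$$
An example is $\psi_k=k^2-j^2$. We shall see that $j$ and $\rho$ are determined by $\psi$. Applying an automorphism of $\mathfrak B$, we may assume $p,q>0$. Write $\operatorname{ch}V=\sum(\dim V_\mu)z^\mu$ and
$$\Pi=\prod_{n\ge1}\frac1{(1-z^{-(n,0)})(1-z^{-(0,n)})},\qquad \chi_\lambda=\Pi^2\sum_{n\in\mathbb Z}z^{\lambda+nd\delta}.$$

**Theorem 1.2.** *Let $p,q>0$ and $V=V^{p,q}(\lambda,\psi)$. If $\psi$ is not exceptional, then $\operatorname{ch}V=\chi_\lambda$. If $\psi$ satisfies (1.3), put $m=qj$, $\bar m=pj$, $\theta=(m,0)$ and*
$$N=\frac{2\lambda_1+2}{m}+\frac{2\lambda_2+2}{\bar m}-\frac{(m^2-1)(c-26)}{12m}-\frac{(\bar m^2-1)(\bar c-26)}{12\bar m}-2.\tag{1.4}$$
*Then*
$$\operatorname{ch}V=\begin{cases}(1-z^{-\theta})(1-z^{-(N+1)\theta})\,\chi_\lambda&\text{if }N\in\mathbb Z_{\ge0},\\ (1-z^{-\theta})\,\chi_\lambda&\text{otherwise.}\end{cases}$$

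In the language of Wigner and Mackey, $\psi$ is a supermomentum. It is exceptional when its little algebra contains $\mathfrak{sl}_2$, and then $N/2$ is the spin.

Call a module *unitary* if it has a positive definite Hermitian form for which $L_n,\bar L_n,T_{r,s}$ are adjoint to $L_{-n},\bar L_{-n},T_{-r,-s}$.

**Corollary 1.3.** *The supertranslations act by zero on every unitary Harish-Chandra module.*

Section 2 recalls the facts on Virasoro modules that we need and treats uniformly bounded modules. Theorem 1.1 and Corollary 1.3 are proved in Section 3, and Theorem 1.2 in Section 4.

## 2. Preliminaries and the Uniformly Bounded Case

In the first three lemmas, $W$ is a quasi-finite weight module over $\mathrm{Vir}$ whose weights lie in one coset of $\mathbb Z$. Lemma 2.1 follows from [11, 12], since the composition factors of a uniformly bounded module are trivial or of the intermediate series. Lemma 2.2 is the combination of Lemmas 2.2 and 2.3 of [16], which go back to [15] and [12]. Lemma 2.3 is due to Billig and Futorny [4, §3].

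**Lemma 2.1.** *If all multiplicities of $W$ are at most $b$, then $W$ has length at most $2b$, $c$ acts by zero, and all nonzero elements of the coset have the same multiplicity.*

**Lemma 2.2.** *The weights of the submodule $W^+=\{v\in W\mid L_nv=0\text{ for }n\gg0\}$ are bounded above.*

**Lemma 2.3.** *For every $\ell$ there is $m\ge3$ such that, whenever $W$ is uniformly bounded of length at most $\ell$, the elements*
$$\Omega_{k,l}=\sum_{i=0}^m(-1)^i\binom mi L_{k-i}L_{l+i}\qquad(k,l\in\mathbb Z)$$
*annihilate $W$.*

The algebra $\mathfrak B$ has an automorphism exchanging the two Virasoro algebras. It also has an automorphism $\omega$ fixing $\overline{\mathrm{Vir}}$, given by
$$\omega(L_n)=-L_{-n},\qquad\omega(c)=-c,\qquad\omega(T_{r,s})=T_{-r,s},$$
and its barred analogue $\bar\omega$. These automorphisms preserve the list in Theorem 1.1, and $\omega,\bar\omega$ change the signs of $p,q$ respectively.

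Let $V$ be a Harish-Chandra $\mathfrak B$-module. Its set of weights $P$ lies in one coset of $\Gamma$. A *row* of $V$ is the sum of the $V_\mu$ with $\mu_2$ fixed. It is a $\mathrm{Vir}$-module with weights in one coset of $\mathbb Z$. *Columns* are defined by fixing $\mu_1$.

**Lemma 2.4.** *Either each row of $V$ is uniformly bounded, or the weights of each row are bounded above, or the weights of each row are bounded below. The same holds for columns.*

*Proof.* Suppose that a row $W=\bigoplus_xW_x$ is not uniformly bounded. Using $\omega$, we may assume that its multiplicities are unbounded as $x\to-\infty$. Fix a weight $x$ of $W$.

For $k\ge1$, the subalgebra generated by $L_k,L_{k+1}$ contains $L_n$ for all $n\gg0$. So the kernel of
$$(L_k,L_{k+1}):W_{x-k}\to W_x\oplus W_{x+1}$$
lies in $M=W^+$. Hence $M$ has unbounded multiplicities, and we can choose a nonzero weight vector $v\in M$ with $L_0v\ne0$.

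For $s\in\mathbb Z+\frac12$, let $M^s=\{u\in M\mid T_{r,s}u=0\text{ for }r\gg0\}$. This is a $\mathrm{Vir}$-submodule. By (1.1), it contains the common kernel of $L_k,L_{k+1},T_{k+1/2,s}$ on $M_{x-k}$. These three operators map $M_{x-k}$ into weight spaces that do not depend on $k$. Together with Lemma 2.2, this shows that $M/M^s$ is uniformly bounded and that its weights are bounded above. By Lemma 2.1 it has no nonzero weight. Thus $v\in M^s$ for every $s$.

It follows that
$$\{u\in V\mid L_nu=0\text{ for }n\gg0,\text{ and for each }s,\ T_{r,s}u=0\text{ for }r\gg0\}$$
is nonzero. By (1.1) it is a $\mathfrak B$-submodule, so it equals $V$. Lemma 2.2 now shows that every row is bounded above. ∎

The next proof adapts the $A$-cover of [4], with the ideal $\mathfrak t$ in place of the adjoint module.

**Lemma 2.5.** *If $V$ is uniformly bounded, then $\mathfrak tV=0$.*

*Proof.* By Lemmas 2.1 and 2.3, there is one $m\ge3$ for which all $\Omega_{k,l}$ annihilate $V$. Fix $n,s\in\mathbb Z+\frac12$, and let $g(u)=T_{n-u,s}L_u\in\operatorname{End}V$ for $u\in\mathbb Z$. The relation $[\Omega_{k,l},T_{n-k-l,s}]=0$ becomes
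$$\sum_{i=0}^m(-1)^i\binom mi\Big[\big(n-l-\tfrac{3k}2+\tfrac i2\big)g(l+i)+\big(n-k-\tfrac{3l}2-\tfrac i2\big)g(k-i)\Big]=0 .$$
The multiples of $T_{n,s}$ produced by reordering cancel, because their coefficient is quadratic in $i$. Taking the second difference in $l$ removes the second summand. Taking next the first difference in $k$ shows that the $(m+2)$-nd difference of $g$ vanishes. Thus, with $m'=m+2$,
$$\sum_{i=0}^{m'}(-1)^i\binom{m'}i\,T_{r\mp i,s}L_{\pm i}=0\quad\text{on }V\qquad\text{for all }r,s.\tag{2.1}$$
There is a similar relation for the $\bar L_i$.

Let $A=\mathbb C[\mathbb Z^2]$, with basis $w^\gamma$, act on the $\mathfrak B$-module $\mathfrak t\otimes V$ by $w^\gamma(T_\alpha\otimes v)=T_{\alpha+\gamma}\otimes v$. This action commutes with $\mathfrak t$, and
$$[L_n,w^\gamma]=\gamma_1w^{\gamma+(n,0)},\qquad[\bar L_n,w^\gamma]=\gamma_2w^{\gamma+(0,n)}.\tag{2.2}$$
Let $\pi:\mathfrak t\otimes V\to V$ be the action map. By (2.2), the subspace $K=\{y\mid\pi(Ay)=0\}$ is stable under $A$ and $\mathfrak B$. The module $\widehat V=(\mathfrak t\otimes V)/K$ maps onto $\mathfrak tV$.

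We claim that each $\widehat V_\mu$ is finite dimensional. It is spanned by the classes of $T_{r,s}\otimes v$ with $v\in V_{\mu-(r,s)}$. By (2.1),
$$(\mu_1-r)\,T_{r,s}\otimes v\equiv-\sum_{i=1}^{m'}(-1)^i\binom{m'}i\,T_{r\mp i,s}\otimes L_{\pm i}v\pmod K .$$
If $|r|>|\mu_1|+m'$, one of these two relations lowers $|r|$ without changing $s$. We lower $|s|$ in the same way. So finitely many pairs $(r,s)$ suffice, which proves the claim.

Thus $\widehat V$ is a graded free $A$-module of finite rank. Let $\mathfrak m$ be the augmentation ideal of $A$. Then $E=\widehat V/\mathfrak m\widehat V$ is finite dimensional, and each weight space of $\widehat V$ injects into $E$. By (2.2), both $\mathfrak t$ and the elements $L_n-L_0$ act on $E$. By Lie's invariance lemma, every common eigenvalue of $\mathfrak t$ on $E$ vanishes on $[L_n-L_0,\mathfrak t]$. Since
$$[L_{2r}-L_0,T_{r,s}]=-rT_{r,s}$$
and $r\neq0$, all these eigenvalues are zero. So there is $k$ such that every product of $k$ of the $T_\alpha$ kills $E$. Such a product sends weight vectors to weight vectors, so it also kills $\widehat V$. Hence $\mathfrak t^{k+1}V=0$. The submodule $\mathfrak tV$ is therefore proper, and so it is zero. ∎

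## 3. Proof of Theorem 1.1 in the General Case

In Lemmas 3.1–3.4, $V$ is a Harish-Chandra module with $\mathfrak tV\ne0$, so that $\mathfrak tV=V$. Let $\mathfrak n_\pm$ be the span of the $L_n,\bar L_n$ with $\pm n>0$.

**Lemma 3.1.** *Let $\operatorname{ht}$ be any nonzero linear form with integer coefficients that is bounded above on $P$. Let $X$ be the sum of the weight spaces of maximal height. Then $X$ is an irreducible $\mathfrak B_0$-module, $V$ is the irreducible quotient of $\operatorname{Ind}_{\mathfrak B_0+\mathfrak B_+}^{\mathfrak B}X$, and $\mathfrak t_0X\ne0$.*

*Proof.* The first two assertions follow from $\mathfrak B_+X=0$ and the PBW theorem. If $\mathfrak t_0X=0$, then $\mathfrak tV=\mathfrak tU(\mathfrak B_-)X\subset U(\mathfrak B_-)\mathfrak t_-X$. This space does not contain $X$, contrary to $\mathfrak tV=V$. ∎

**Lemma 3.2.** *After twisting by $\omega$ and $\bar\omega$ if necessary, every row and every column of $V$ is bounded above.*

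*Proof.* By Lemma 2.4 and symmetry, it suffices to exclude the case that each row is uniformly bounded. Suppose that this is so. Choose $x$ in the coset of $\frac12\mathbb Z$ containing the first coordinates of $P$, with $x\neq0$ and $x+\frac12\neq0$. By Lemma 2.1, every nonzero multiplicity occurring in a row occurs where that row meets one of the three columns $\mu_1=0,\ x,\ x+\frac12$.

If each column is uniformly bounded, then so is $V$, contrary to Lemma 2.5. Otherwise, by Lemma 2.4, one of the forms $\pm\mu_2$ is bounded above on these three columns, hence on $P$. For this form $\mathfrak t_0=0$, contrary to Lemma 3.1. ∎

We assume this normalization from now on. Write $\mu\ge\nu$ if $\mu-\nu\in\mathbb Z_{\ge0}^2$, and call a maximal element of $P$ a *corner*.

**Lemma 3.3.** *For each $\nu\in P$, the set $\{\mu\in P\mid\mu\ge\nu\}$ is finite. In particular, $\nu$ lies below a corner.*

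*Proof.* This set meets each row and each column in finitely many points. If it is infinite, it therefore contains a sequence in which both coordinates tend to $+\infty$.

Starting from a nonzero vector of weight $\mu$, apply operators $L_n$ with $n>0$ as long as the result is nonzero, and then do the same with the $\bar L_n$. The process stops, and gives a nonzero vector of weight $\ge\mu$ killed by $\mathfrak n_+$. Hence, for infinitely many $\mu\ge\nu$ with $\mu_1\mu_2\ne0$, the irreducible highest weight $\mathfrak g$-module of highest weight $\mu$ is a subquotient of $V$.

Each of these subquotients has $\nu$ as a weight. Indeed, if $v$ is a highest weight vector for $\mathrm{Vir}$ and $n\geq1$, then $L_1^nL_{-n}v$ is a nonzero multiple of $L_0v$, so $L_{-n}v\ne0$ when $L_0v\ne0$. Since the subquotients are pairwise non-isomorphic, this contradicts $\dim V_\nu<\infty$. ∎

The next lemma is the main step. It shows that $P$ is periodic, which rules out both curved boundaries and boundaries of irrational slope.

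**Lemma 3.4.** *There are coprime odd integers $p,q>0$ such that $p\mu_1+q\mu_2$ is bounded above on $P$.*

*Proof.* Let $\mu,\nu$ be corners and $0\ne v\in V_\mu$. Since $\mathfrak n_+v=0$, we have $V=U(\mathfrak n_-)S(\mathfrak t)v$. There is no weight strictly above $\nu$, so $\mathfrak n_-V$ has no component of weight $\nu$. Hence
$$V_\nu=S(\mathfrak t)_{\nu-\mu}\,v.\tag{3.1}$$

As $\mathfrak tV\ne0$, the set $P$ meets two cosets of $\mathbb Z^2$. By Lemma 3.3 each of them contains a corner. So we can choose the corners with $\gamma=\nu-\mu\in(\mathbb Z+\frac12)^2$. Applying (3.1) in both directions gives $a\in S(\mathfrak t)_\gamma$ and $a'\in S(\mathfrak t)_{-\gamma}$ with $a'av=v$. These elements commute, so no power of either kills $v$.

Since $(\operatorname{ad}a)^2\mathfrak B=0$, the vectors killed by a power of $a$ form a submodule (the argument used for root vectors in [8]). This submodule is proper, so $a$ is injective on $V$. The same holds for $a'$. Therefore
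$$P+\mathbb Z\gamma=P .$$

By Lemma 3.3, the two coordinates of $\gamma$ have opposite signs. They are halves of odd integers, so $p\gamma_1+q\gamma_2=0$ for some coprime odd $p,q>0$. Every weight can be moved by a multiple of $\gamma$ into one of finitely many fixed columns, without changing $p\mu_1+q\mu_2$. Each of these columns is bounded above. ∎

We fix some notation for $V=V^{p,q}(\lambda,\psi)$ with $p,q>0$. In this case $\mathfrak B_\pm=\mathfrak n_\pm\oplus\mathfrak t_\pm$. Put $X=X(\lambda,\psi)\subset V$ and $Y=S(\mathfrak t)X$. Then
$$\mathfrak t_+Y=0,\qquad Y=S(\mathfrak t_-)X,\qquad V=U(\mathfrak n_-)Y.\tag{3.2}$$
Let $\operatorname{ev}:V\to\mathbb C$ be the projection to $X$ followed by evaluation at $t=1$. Because $V$ is irreducible, for a weight vector $v$ we have
$$v=0\iff\operatorname{ev}(uv)=0\ \text{ for all }u\in U(\mathfrak B_+).\tag{3.3}$$

*Proof of Theorem 1.1.* We first show that $V^{p,q}(\lambda,\psi)$ is quasi-finite. We may assume $p,q>0$. By (3.2) and (3.3), a vector $y\in Y_\mu$ is determined by the numbers $\operatorname{ev}(uy)$, where $u\in U(\mathfrak n_+)$ has height $\operatorname{ht}(\lambda-\mu)$. The height components of $U(\mathfrak n_\pm)$ are finite dimensional. Hence $Y$ has finite dimensional weight spaces, and so does $V=U(\mathfrak n_-)Y$.

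Conversely, let $V$ be a Harish-Chandra module. Suppose first that $\mathfrak tV=0$. A nonzero weight space is then a finite dimensional irreducible module over $U(\mathrm{Vir})_0\otimes U(\overline{\mathrm{Vir}})_0$, so it is a tensor product of irreducible modules over the two factors. An irreducible weight module is determined by one nonzero weight space, viewed as a module over the degree zero part of the enveloping algebra. Hence $V$ is as in (1). All modules in (1) are clearly Harish-Chandra modules.

Suppose next that $\mathfrak tV\ne0$. Normalize $V$ as in Lemma 3.2, take $p,q$ from Lemma 3.4, and take $X$ from Lemma 3.1. Choose $0\ne v\in X_\lambda$. Then $X=S(\mathfrak t_0)v$ is identified with a graded quotient algebra of $S(\mathfrak t_0)$. Its components are finite dimensional, and by irreducibility every nonzero homogeneous element is invertible. Since $\mathfrak t_0X\ne0$, this algebra is $\mathbb C[t^d,t^{-d}]$ for some $d\geq1$, with $t^d$ of degree $d\delta$. The images $\psi_kt^k$ of the $T_{k\delta}$ generate it. So the support of $\psi$ contains both signs and has greatest common divisor $d$. Thus $X\cong X(\lambda,\psi)$ and $V\cong V^{p,q}(\lambda,\psi)$.

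It remains to determine the isomorphisms. The weights of $V^{p,q}(\lambda,\psi)$ include $\lambda+\mathbb Zd\delta$, so a real linear form bounded above on them is proportional to $\operatorname{ht}$. The form $-\operatorname{ht}$ is not bounded above. Otherwise every row would be finite dimensional, and Lemma 2.1 would give $\mu_1=0$ for all weights. Hence the module determines $(p,q)$, and therefore also the $\mathfrak B_0$-module $X(\lambda,\psi)$. Two modules (1.2) are isomorphic exactly when they have the same central charges, the same weights, and the same annihilator in $S(\mathfrak t_0)$. The last condition means that $\psi$ and $\psi'$ differ by a rescaling of $t$. ∎

*Proof of Corollary 1.3.* Suppose that $V^{p,q}(\lambda,\psi)$ is unitary, where we may assume $p,q>0$. As $T_\alpha$ commutes with its adjoint, $\|T_{-\alpha}v\|=\|T_\alpha v\|$. So $\mathfrak t_+X=0$ implies $\mathfrak t_-X=0$. Applying $[L_1,T_{k\delta-(1,0)}]=\frac12(kq-3)T_{k\delta}$ to $X$ gives $\psi_k=0$ for all $k<0$, a contradiction. ∎

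## 4. Proof of Theorem 1.2

Let $V=V^{p,q}(\lambda,\psi)$ with $p,q>0$. We express each multiplicity as the rank of a square matrix, and compute it by contracting $\mathfrak B$ to the semidirect product of the little algebra with a Heisenberg algebra. The use of the little algebra follows the Wigner–Mackey method; see [6] for its Lie algebra form. The constant $26$ comes from the usual normal ordering anomaly of the adjoint representation of the Witt algebra [7].

Regard $\psi$ as the linear form on $\mathfrak t$ with $\psi(T_{k\delta})=\psi_k$ and $\psi(\mathfrak t_\pm)=0$. Extend it to an algebra homomorphism $S(\mathfrak t)\to\mathbb C$. Then
$$\operatorname{ev}(av)=\psi(a)\operatorname{ev}(v)\quad\text{if }a\in S(\mathfrak t_-+\mathfrak t_0),\ v\in V,\quad\text{or if }a\in S(\mathfrak t),\ v\in Y.\tag{4.1}$$
The *little algebra* is the subalgebra $\mathfrak s=\{x\in\mathfrak g\mid\psi([x,\mathfrak t])=0\}$. It is graded by height.

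**Lemma 4.1.** *The space $\mathfrak s_0$ is spanned by $c$, $\bar c$ and $H=L_0/q+\bar L_0/p$. If $\psi$ is not exceptional, then $\mathfrak s=\mathfrak s_0$. Otherwise $j$ and $\rho$ in (1.3) are unique, $d$ divides $2j$, and $\mathfrak s=\mathbb Cf\oplus\mathfrak s_0\oplus\mathbb Ce$, where*
$$e=\tfrac1qL_{qj}+\tfrac\rho p\bar L_{pj},\qquad f=\tfrac\rho qL_{-qj}+\tfrac1p\bar L_{-pj}.$$

*Proof.* We have $\psi([L_n,T_{k\delta-(n,0)}])=\frac12(kq-3n)\psi_k$, and at least two of the $\psi_k$ are nonzero. So no $L_n$ lies in $\mathfrak s$, and similarly no $\bar L_n$ does. Modulo the centre, a noncentral homogeneous element of $\mathfrak s$ therefore has the form $x=\frac\alpha qL_{qj}+\frac\beta p\bar L_{pj}$ with $j\in\mathbb Z$ and $\alpha\beta\ne0$. For such $x$,
$$2\psi([x,T_{k\delta-(qj,0)}])=\alpha(k-3j)\psi_k-\beta(k+j)\psi_{k-2j}.$$
For $j=0$ this vanishes for all $k$ exactly when $\alpha=\beta$. For $j>0$ its vanishing is (1.3) with $\rho=\beta/\alpha$. Replacing $(j,k)$ by $(-j,k-2j)$ gives the same equation with $\alpha,\beta$ exchanged.

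Suppose that (1.3) holds. If $k>0$ and $\psi_k\ne0$, then $\psi_{k+2j}\ne0$. So $d\mid2j$, the support of $\psi$ is unbounded above, and $j$ determines $\rho$. If (1.3) also holds for $(j',\rho')$, put $n=2jj'$. For all large $k$ in the support, iteration gives
$$\rho^{j'}\frac{(k+n)^2-j^2}{k^2-j^2}=\frac{\psi_{k+n}}{\psi_k}=\rho'^{\,j}\,\frac{(k+n)^2-j'^2}{k^2-j'^2}.$$
The two rational functions of $k$ coincide, and the first has a pole at $k=j$. Hence $j=j'$. ∎

In what follows, if $\psi$ is not exceptional, all references to $e$, $f$ and the operator $F$ below are to be omitted.

The *class* of a homogeneous element is its degree modulo $\mathbb Zd\delta$. The form $\psi$ vanishes on elements of nonzero class. The elements $e$ and $f$ have classes $\theta$ and $-\theta$, because $(m,0)-(0,\bar m)=2j\delta$.

Let $\mathfrak q$ be the span of all $L_n,\bar L_n$ except $\bar L_0$ and, in the exceptional case, $\bar L_{\pm\bar m}$. Then $\mathfrak g=\mathfrak s\oplus\mathfrak q$. Choose a subspace $\mathfrak t'$ spanned by some of the $T_\alpha$ such that $\psi([\,\cdot\,,\cdot\,])$ pairs each height component of $\mathfrak q$ perfectly with the opposite component of $\mathfrak t'$. The degrees of $\mathfrak q$ are symmetric about $0$. Hence there are bijections, preserving classes, between the bases of $\mathfrak q_\pm$ and $\mathfrak t'_\pm$. A dot will denote the adjoint action on $S(\mathfrak t)$.

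**Lemma 4.2.** *The form $(a,u)\mapsto\psi(u\cdot a)$ pairs $S(\mathfrak t'_\mp)$ perfectly with $U(\mathfrak n_\pm)/\mathfrak s_\pm U(\mathfrak n_\pm)$ in each height.*

*Proof.* The form is well defined for all $a\in S(\mathfrak t)$, because $\psi(\mathfrak s\cdot S(\mathfrak t))=0$. By PBW, the graded dual of the coalgebra $U(\mathfrak n_\pm)/\mathfrak s_\pm U(\mathfrak n_\pm)$ is a polynomial algebra on the graded dual of $\mathfrak q_\pm$. The form gives a graded algebra homomorphism from $S(\mathfrak t'_\mp)$ to this algebra. By the choice of $\mathfrak t'$, it is bijective on linear terms. So it is an isomorphism. ∎

The space $Y$ is stable under $\mathfrak g_0+\mathfrak n_++\mathfrak t$. Let $I=U(\mathfrak n_-)\otimes Y$ be the induced $\mathfrak B$-module. It maps onto $V$.

In the exceptional case, choose a scalar multiple $\tau$ of a monomial in the $T_{k\delta}$ with $\psi_k\neq0$, such that $\tau$ has degree $-2j\delta$ and $\psi(\tau)=1$. It acts invertibly on $Y$. The operator
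$$F=\tfrac\rho qL_{-m}+\tfrac1p\,\tau\bar L_{-\bar m}=\tau f-\tfrac\rho q(\tau-1)L_{-m}\tag{4.2}$$
is homogeneous of degree $-\theta$. Consider the elements
$$w=n\,F^k a\,t^{i}\in I,\qquad u=a'e^ln'\in U(\mathfrak B_+).\tag{4.3}$$
Here $n,n'$ are ordered monomials in the bases of $\mathfrak q_-,\mathfrak q_+$, and $a,a'$ are monomials in the bases of $\mathfrak t'_-,\mathfrak t'_+$; also $k,l\ge0$ and $i\in d\mathbb Z$. Let $G_\mu$ be the matrix $(\operatorname{ev}(uw))$, where $w$ has weight $\mu$ and $u$ has class $\lambda-\mu$. It is a square matrix.

**Lemma 4.3.** *The vectors $w$ form a basis of $I$, and $\dim V_\mu=\operatorname{rank}G_\mu$. In particular $\operatorname{ch}I=\chi_\lambda$ if $\psi$ is not exceptional, and $\operatorname{ch}I=(1-z^{-\theta})\chi_\lambda$ otherwise.*

*Proof.* For $a\in S(\mathfrak t_-)$ and $u\in U(\mathfrak n_+)$, (4.1) gives $\operatorname{ev}(uat^i)=\psi(u\cdot a)$. By (3.3) and Lemma 4.2, the vectors $at^i$ with $a$ a monomial in $\mathfrak t'_-$ therefore form a basis of $Y$.

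For the PBW filtration we have $\operatorname{gr}I=S(\mathfrak n_-)\otimes Y$, on which $F$ acts as $\frac\rho qL_{-m}\otimes1+\frac1p\bar L_{-\bar m}\otimes\tau$. As $\tau$ is invertible on $Y$, powers of $F$ can replace powers of $\bar L_{-\bar m}$ in a PBW basis. This gives the basis and the character of $I$.

For $a'\in S(\mathfrak t_+)$, $n\in U(\mathfrak n_-)$ and $y\in Y$, we have $\operatorname{ev}(a'ny)=\psi(n^{\mathrm t}\cdot a')\operatorname{ev}(y)$, where $n\mapsto n^{\mathrm t}$ is the antipode. By Lemma 4.2, every functional $\operatorname{ev}(a'\,\cdot\,)$ is thus obtained with $a'\in S(\mathfrak t'_+)$. Since $U(\mathfrak B_+)=S(\mathfrak t_+)U(\mathfrak n_+)$, (3.3) shows that the rows of $G_\mu$ separate the points of $V_\mu$. ∎

Let $b_\mu$ be the coefficient of $z^\mu$ in the character asserted in Theorem 1.2.

**Lemma 4.4.** *We have $\operatorname{rank}G_\mu\ge b_\mu$. If $b_\mu<\dim I_\mu$, then $\det G_\mu=0$.*

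*Proof.* **Step 1: contraction.** For $\varepsilon\in\mathbb C^\times$ put
$$\tilde x=\varepsilon x\quad(x\in\mathfrak q),\qquad\tilde y=\varepsilon^{-1}(y-\psi(y))\quad(y\in\mathfrak t),$$
and leave the elements $s\in\mathfrak s$ unchanged. With subscripts denoting projections in $\mathfrak g=\mathfrak s\oplus\mathfrak q$, we have
$$
\begin{aligned}
[\tilde x,\tilde y]&=\psi([x,y])+\varepsilon\widetilde{[x,y]},&\quad [s,\tilde y]&=\widetilde{[s,y]},\qquad[\tilde y,\tilde y']=0,\\
[\tilde x,\tilde x']&=\varepsilon\widetilde{[x,x']_{\mathfrak q}}+\varepsilon^2[x,x']_{\mathfrak s},&[s,\tilde x]&=\widetilde{[s,x]_{\mathfrak q}}+\varepsilon[s,x]_{\mathfrak s}.
\end{aligned}\tag{4.4}
$$
The following rules also hold.

- The generators of positive height kill $t^i$.
- The algebra $\mathfrak s_0$ acts on $t^i$ by scalars independent of $i$, which we denote by $\lambda(s)$. The operator $\tilde L_0$ acts by $\varepsilon$ times a constant.
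- The functional $\operatorname{ev}$ kills the images of the generators of negative height and, by (4.1), of the $\tilde y$ with $y\in\mathfrak t_0$.

By reordering, these rules and (4.4) compute $\operatorname{ev}(\sigma t^i)$ as a polynomial in $\varepsilon$, for every word $\sigma$ in the new generators.

Substitute $y=\psi(y)+\varepsilon\tilde y$ in $\tau$. By (4.2), $F$ is then a polynomial in $\varepsilon$ and the new generators, with constant term
$$F_0=f-\tfrac\rho q\,\tilde y_0\tilde L_{-m}.$$
Here $y_0\in\mathfrak t_0$ is the differential of $\tau$ at $\psi$, so $\psi([L_0,y_0])=\psi(L_0\cdot\tau)=-m$.

Let $G_\mu(\varepsilon)$ be obtained from $G_\mu$ by putting tildes on all factors of $n,a,n',a'$ in (4.3). Its entries are polynomials in $\varepsilon$. It arises by multiplying each column by $\varepsilon^{|n|-|a|}$ and each row by $\varepsilon^{|n'|-|a'|}$, where $|\cdot|$ is the number of factors. These exponents sum to zero, as one sees by exchanging the bases of $\mathfrak q_\pm$ and $\mathfrak t'_\pm$. Therefore
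$$\operatorname{rank}G_\mu\ge\operatorname{rank}G_\mu(0),\qquad\det G_\mu=\det G_\mu(0).$$
It remains to prove that $\operatorname{rank}G_\mu(0)=b_\mu$.

**Step 2: a model at $\varepsilon=0$.** Let $\{x_i\}$ be the basis of $\mathfrak q$, with $x_0=L_0$. Form the Weyl algebra with generators $x_i,x_i^*$ and nonzero brackets $[x_i,x_k^*]=\delta_{ik}$. Give $x_i^*$ the height and class opposite to those of $x_i$. Let $\mathcal F$ be the Fock module whose vacuum is killed by $x_0$ and by all generators of positive height. Let $\tilde x_i$ act as $x_i$, and let $\tilde y$ act as $\sum_i\psi([x_i,y])x_i^*$. For $s\in\mathfrak s$ put
$$Q(s)=-\sum_i:[s,x_i]_{\mathfrak q}\,x_i^*:\,,$$
where normal ordering places annihilation operators on the right.

The brackets of $Q(s)$ with $\tilde x$ and $\tilde y$ are those of $s$ in (4.4) at $\varepsilon=0$. The operator $pq\,Q(H)$ measures height. Finally, $[Q(e),Q(f)]-Q([e,f])$ commutes with the Weyl algebra, so it is a scalar $\kappa$.

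Choose $\eta\in\mathfrak s_0^*$ with $\eta([e,f])=\kappa$; in the non-exceptional case take $\eta=0$. Extend $\eta$ by zero on $e,f$. Let $M$ be the Verma module over $\mathfrak s$ with highest weight $\lambda-\eta$ and highest weight vector $v_0$. Let $s\in\mathfrak s$ act on $\mathcal F\otimes M$ by
$$Q(s)\otimes1+1\otimes s+\eta(s).$$
Then (4.4) and the three rules hold at $\varepsilon=0$, with $t^i$ replaced by $1\otimes v_0$ and $\operatorname{ev}$ by the coefficient of $1\otimes v_0$. So $G_\mu(0)$ can be computed in $\mathcal F\otimes M$.

Let $\mathcal F'=\ker x_0$, the polynomial algebra on the Weyl generators of negative height. In the model,
$$[x_0,F_0]=-\rho j\tilde L_{-m}+\tfrac\rho q\,m\tilde L_{-m}=0,$$
so the column vectors lie in $\mathcal F'\otimes M$. The operator $F_0$ is $1\otimes f$ plus an operator on $\mathcal F$, and $e$ acts as $1\otimes e$ plus an operator on $\mathcal F$.

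By triangularity in $k$, the column vectors form a basis of the component of class $\mu-\lambda$ of $\mathcal F'\otimes M$. The monomials $a'n'$ give a basis of the graded dual of $\mathcal F'$. By triangularity in $l$, the rows span the same space as the products of these functionals with the matrix coefficients of $e^l$ on $M$. Hence $\operatorname{rank}G_\mu(0)$ is the dimension of the component of class $\mu-\lambda$ of $\mathcal F'\otimes\overline M$, where $\overline M$ is the irreducible quotient of $M$.

If $\psi$ is not exceptional, then $\overline M$ is one dimensional and $\mathcal F'$ has character $\Pi^2$ modulo $\mathbb Zd\delta$. This gives $b_\mu$. If $\psi$ is exceptional, $\mathcal F'$ has character $(1-z^{-\theta})^2\Pi^2$. We again obtain $b_\mu$, provided that the highest $\mathfrak{sl}_2$-weight of $M$ is the number $N$ in (1.4).

**Step 3: the highest weight.** The element
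$$h=-\frac{[e,f]}{\rho j^2}=\frac{2L_0}m+\frac{2\bar L_0}{\bar m}-\frac{(m^2-1)c}{12m}-\frac{(\bar m^2-1)\bar c}{12\bar m}$$
satisfies $[h,e]=2e$. So the highest weight of $M$ is $\lambda(h)+\kappa/(\rho j^2)$.

The scalar $\kappa$ is the vacuum expectation of $Q(e)Q(f)$. For $\operatorname{ht}x_i\ge0>\operatorname{ht}x_k$, the expectation of $x_ix_k^*x_kx_i^*$ is $-1$, and no other terms contribute. Thus $-\kappa$ is the trace of $\operatorname{ad}e\operatorname{ad}f$ on the part of $\mathfrak g/\mathfrak s$ with heights in $[0,pqj)$.

Modulo the centre, this operator multiplies $L_n$ by $\rho(n+m)(n-2m)/q^2$, acts similarly on $\bar L_n$, and multiplies $H$ by $-2\rho j^2$. Since $\sum_{n=0}^{m-1}(n+m)(n-2m)=(m-13m^3)/6$, we get
$$\frac\kappa{\rho j^2}=\frac{13m^2-1}{6m}+\frac{13\bar m^2-1}{6\bar m}-2 .$$
Adding $\lambda(h)$ gives (1.4). ∎

*Proof of Theorem 1.2.* If $\psi$ is not exceptional, or if $N\notin\mathbb Z_{\ge0}$, then $b_\mu=\dim I_\mu$ for all $\mu$. Lemmas 4.3 and 4.4 give $V=I$, and the formula follows.

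Now let $\psi$ be exceptional and $N\in\mathbb Z_{\ge0}$. Put $\lambda'=\lambda-(N+1)\theta$, and let $K$ be the kernel of $I\to V$. By Lemmas 4.3 and 4.4,
$$\operatorname{ch}K\le(1-z^{-\theta})\chi_{\lambda'}\tag{4.5}$$
coefficientwise. Also $\det G_{\lambda'}=0$, so $K_{\lambda'}\ne0$. Hence the component $K'$ of $K$ of height $\operatorname{ht}\lambda'$ is a nonzero $\mathfrak B_0$-module. By (4.5), it is killed by $\mathfrak B_+$ and its weights lie in $\lambda'+\mathbb Zd\delta$.

As a $\mathfrak B_0$-module, $Y=S(\mathfrak t_-)X$ is a sum of modules $X(\nu,\psi)$. The PBW filtration of $I$ is finite on each height component, and its quotients are again sums of such modules. Therefore $K'$ contains a copy of $X(\lambda',\psi)$. It follows that $V^{p,q}(\lambda',\psi)$ is a subquotient of $K$.

For $\lambda'$, the number (1.4) equals $-N-2$. By the case already proved, this subquotient has character $(1-z^{-\theta})\chi_{\lambda'}$. So equality holds in (4.5), and
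$$\operatorname{ch}V=\operatorname{ch}I-\operatorname{ch}K=(1-z^{-\theta})(1-z^{-(N+1)\theta})\,\chi_\lambda .\qquad∎$$

## References

[1] G. Barnich and C. Troessaert, Aspects of the BMS/CFT correspondence, *JHEP* **05** (2010), 062; arXiv:1001.1541.

[2] G. Barnich and C. Troessaert, Supertranslations call for superrotations, arXiv:1102.4632.

[3] S. Berman and Y. Billig, Irreducible representations for toroidal Lie algebras, *J. Algebra* **221** (1999), 188–231.

[4] Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, *J. Reine Angew. Math.* **720** (2016), 199–216; arXiv:1304.5458.

[5] Y. Billig and K. Zhao, Weight modules over exp-polynomial Lie algebras, *J. Pure Appl. Algebra* **191** (2004), 23–42.

[6] R. J. Blattner, Induced and produced representations of Lie algebras, *Trans. Amer. Math. Soc.* **144** (1969), 457–474.

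[7] B. L. Feigin, The semi-infinite homology of Kac–Moody and Virasoro Lie algebras, *Russian Math. Surveys* **39** (1984), no. 2, 155–156.

[8] S. L. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, *Trans. Amer. Math. Soc.* **322** (1990), 757–781.

[9] D. Liu and L. Zhu, Classification of Harish-Chandra modules over the $W$-algebra $W(2,2)$, arXiv:0801.2601.

[10] R. Lu and K. Zhao, Classification of irreducible weight modules over higher rank Virasoro algebras, *Adv. Math.* **206** (2006), 630–656.

[11] C. Martin and A. Piard, Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac, *Comm. Math. Phys.* **137** (1991), 109–132.

[12] O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, *Invent. Math.* **107** (1992), 225–234.

[13] P. J. McCarthy, Representations of the Bondi–Metzner–Sachs group, I, *Proc. Roy. Soc. London A* **330** (1972), 517–535.

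[14] R. Ruzziconi and P. West, Extended BMS representations and strings, arXiv:2601.00662.

[15] Y. Su, On indecomposable modules over the Virasoro algebra, *Science in China A* **44** (2001), 980–983.

[16] Y. Su, Classification of Harish-Chandra modules over the higher rank Virasoro algebras, *Comm. Math. Phys.* **240** (2003), 539–551.

[17] Character of the highest weight module of BMS algebra realized on codimensional-two boundary, preprint, arXiv:2507.10137.
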